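\documentclass[11pt, a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ap}{\mathbb{A}}
\newcommand{\atlas}{\mathcal{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
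\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[Morphisms of affine buildings: extension, functoriality, rigidity]{Extension, functoriality and rigidity for morphisms of generalized affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a map of apartments to extend to a morphism of affine $\Lambda$-buildings with group actions. This sharpens the main theorem of Appenzeller, Flamm and Jaeck, and we use it to settle their questions on functoriality. Every semisimple group over a valued real closed field has a symmetric building, and every homomorphism induces a morphism. We determine when this morphism can be made equivariant on atlases, and we show that the induced morphisms cannot be chosen to form a functor. Conversely, if the source has no factor of rank one, then every morphism of symmetric buildings comes from a homomorphism of abstract groups.
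\end{abstract}

\maketitle

\section{Introduction}

Bennett's affine $\Lambda$-buildings \cite{Ben} generalize both $\Lambda$-trees and the buildings of Bruhat and Tits \cite{BT}. Appenzeller, Flamm and Jaeck \cite{AFJ} recently organized them into a category whose morphisms may change the root system and the ordered group $\Lambda$. Their main theorem gives sufficient conditions for a morphism of apartments to extend to buildings with group actions. They apply it to the symmetric buildings of semisimple groups over real closed fields, for monomorphisms that commute with transposition and have split source. They ask whether every homomorphism induces a morphism, and whether the construction is a functor.

In this article we prove the extension theorem in an optimal form and answer both questions. We also prove a converse: in higher rank the extension theorem accounts for all morphisms between symmetric buildings.

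\subsection{Extension of maps of apartments}
Let $(B,\atlas)$ and $(B',\atlas')$ be buildings with model apartments $\ap=V\otimes_\qq\Lambda$ and $\ap'=V'\otimes_\qq\Lambda'$. We call $\tau=L\otimes\gamma\colon\ap\to\ap'$ a \emph{tensor map} if $L$ is $\qq$-linear and $\gamma$ is an order-preserving homomorphism. A \emph{morphism} consists of a tensor map $\tau$, a homomorphism $\sigma$ of affine Weyl groups for which $\tau$ is equivariant, and maps $\psi\colon B\to B'$ and $\varphi\colon\atlas\to\atlas'$ with $\psi\circ f=\varphi(f)\circ\tau$ for all $f\in\atlas$.

Suppose that groups $G$ and $G'$ act on the two buildings and that $\rho\colon G\to G'$ is a homomorphism. As in \cite{AFJ}, a morphism is \emph{equivariant} if $\psi$ and $\varphi$ are $\rho$-equivariant. We call it \emph{point-equivariant} if $\psi$ is $\rho$-equivariant. Here is the transitive case of our extension theorem; the general case assumes no transitivity.

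\begin{thmIntro}[Theorem \ref{thm:extension}]\label{intro:extension}
Assume that $G$ is transitive on $B$ and on $\atlas$. Fix $f\in\atlas$ and a tensor map $\tau=L\otimes\gamma$. Consider the following conditions on a chart $f'\in\atlas'$.
\begin{enumerate}[label=(\arabic*)]
\item $\rho(\Stab_G(f(0)))\subseteq\Stab_{G'}(f'(0))$.
\item $\rho(\Stab_G(f))\subseteq\Stab_{G'}(f')$.
\item For each $x\in\ap$ some $g\in G$ satisfies $g.f(0)=f(x)$ and $\rho(g).f'(0)=f'(\tau(x))$.
\end{enumerate}
There is a point-equivariant morphism $m$ with tensor map $\tau$ and $\varphi(f)=f'$ if and only if (1) and (3) hold. There is an equivariant one if and only if (1), (2) and (3) hold. Moreover, such a morphism $m$ is
\begin{enumerate}[label=(\alph*)]
\item injective if and only if $L$ and $\gamma$ are injective;
\item surjective if and only if $L$ and $\gamma$ are surjective and $\rho(G)$ is transitive on $\atlas'$;
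\item an isomorphism if and only if $L$ and $\gamma$ are bijective and $\rho(G)$ is transitive on $\atlas'$.
\end{enumerate}
\end{thmIntro}

In \cite[Theorem 3]{AFJ} the homomorphism $\sigma$ is part of the hypothesis, and (1)--(3) are shown to be sufficient. Here $\sigma$ is part of the conclusion, and (2) is not needed to obtain a morphism. The criteria (a)--(c) require neither injectivity or surjectivity of $\rho$ nor equality of stabilizers. Along the way we show that injective morphisms of Euclidean buildings are isometric after rescaling, which answers \cite[Question 3.13]{AFJ}; see Corollary \ref{cor:isometric}.

\subsection{Functoriality of symmetric buildings}
Let $\ff$ be a real closed field with a non-trivial order-compatible valuation onto $\Lambda$ and valuation ring $\oo$. By a \emph{group} $\bG$ we mean a connected semisimple subgroup of some $\SL_n$ that is stable under transposition and defined over the real algebraic numbers. Its \emph{symmetric building} is $B(\bG)=\bG(\ff)/\bG(\oo)$ with the atlas described in Section \ref{sec:symmetric}. The first step is to check that this is always a building.

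\begin{thmIntro}[Theorem \ref{thm:building}]\label{intro:building}
For every group $\bG$, the space $B(\bG)$ is an affine $\Lambda$-building.
\end{thmIntro}

Appenzeller \cite{App26} proved this when the relative root system is reduced, and \cite{AFJ} works under that assumption. The general statement goes back to Kramer and Tent \cite{KT}, who did not publish a detailed proof. For asymptotic cones it is due to Kleiner and Leeb \cite{KL}, and quasi-split groups are treated in \cite{HIL}. Our proof is short and uniform in the root system.

\begin{thmIntro}[Theorems \ref{thm:induced} and \ref{thm:equivariant}]\label{intro:induced}
Let $\rho\colon\bG\to\bG'$ be any homomorphism defined over $\ff$.
\begin{enumerate}[label=(\alph*)]
\item There are $\rho$-equivariant maps $B(\bG)\to B(\bG')$, and the centralizer of $\rho(\bG)$ in $\bG'(\ff)$ permutes them transitively.
\item Each of them is the map $\psi$ of a morphism with $\gamma=\Id$. This morphism is injective if and only if $\ker\rho$ is $\ff$-anisotropic, and it is surjective if $\rho$ is.
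\item An equivariant morphism exists if and only if $\rho$ maps a minimal parabolic $\ff$-subgroup of $\bG$ into a minimal parabolic $\ff$-subgroup of $\bG'$.
\end{enumerate}
\end{thmIntro}

Thus none of the hypotheses of \cite[Theorems 5 and 6]{AFJ} is needed for the existence of a morphism. By (c), however, $\bG$ is split precisely when all homomorphisms out of $\bG$ admit equivariant morphisms; see Corollary \ref{cor:split}. The closest earlier results outside \cite{AFJ} concern Bruhat--Tits buildings. They are Landvogt's toral maps \cite{Lan} for discrete valuations and Cornut's Tannakian description \cite{Cor} for valuations of rank one.

It is suggested in \cite{AFJ} that (b) would make $B(\cdot)$ a functor, and \cite[Question 1.2]{AFJ} asks for a category on which it is one. Call $\rho$ \emph{integral} if $\rho(\bG(\oo))\subseteq\bG'(\oo)$. This holds, for instance, for all homomorphisms defined over $\qq$.

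\begin{thmIntro}[Proposition \ref{prop:functor} and Theorem \ref{thm:nofunctor}]\label{intro:functor}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The symmetric building is a functor on integral homomorphisms, provided that morphisms of buildings with the same map $\psi$ are identified.
\item Without this identification, it is a functor on surjective integral homomorphisms.
\item Without this identification, there are sixteen split $\qq$-subgroups of $\SL_8$ whose inclusions admit no functorial choice of point-equivariant morphisms.
\end{enumerate}
\end{thmIntro}

The obstruction in (c) is the Peres--Mermin square \cite{Per, Mer}, known from a proof of the Kochen--Specker theorem. The idea of using that theorem to rule out a functor is due to Reyes \cite{Rey}, in the setting of noncommutative rings.

\subsection{A converse}
Write $G^+$ for the subgroup of $\bG(\ff)$ generated by the root groups. It is transitive on $B(\bG)$ and on the atlas.

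\begin{thmIntro}[Theorem \ref{thm:rigidity}]\label{intro:rigidity}
Assume that the relative root system of $\bG$ has no component of rank one. Then every morphism from $B(\bG)$ to the symmetric building of a group $\bG'$ over a valued real closed field $\ff'$ is point-equivariant for a homomorphism from a central extension of $G^+$ to $\bG'(\ff')$.
\end{thmIntro}

The statement fails for $\SL_2$; see Example \ref{ex:tree}. The proof adapts the argument of Tits' rigidity theorem \cite[4.1.1]{Tit} to maps between buildings of different ranks. For buildings of equal rank, related results are due to Leeb \cite{Lee} (subbuildings) and Struyve \cite{Str} (epimorphisms). We do not classify the abstract homomorphisms that occur, and we do not decide whether the central extension is needed. Bruhat--Tits buildings over general valued fields are covered by Theorem \ref{thm:extension} but not by Theorems \ref{intro:induced}--\ref{intro:rigidity}.

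\subsection{Structure of the paper}
Section \ref{sec:buildings} fixes the definitions. The extension theorem is proved in Section \ref{sec:extension}, and Theorem \ref{intro:building} in Section \ref{sec:symmetric}. Section \ref{sec:functoriality} contains the proofs of Theorems \ref{intro:induced} and \ref{intro:functor}, and Section \ref{sec:rigidity} that of Theorem \ref{intro:rigidity}. Appendix \ref{appendix} lists the facts on real closed fields that we use.

\section{Generalized affine buildings}\label{sec:buildings}

\subsection{Buildings}
Let $\Phi$ be a crystallographic root system, which may be non-reduced or empty. Let $V$ be its rational span and $W_s$ its Weyl group. Let $\Lambda$ be a non-zero divisible ordered abelian group. The \emph{model apartment} is $\ap=V\otimes_\qq\Lambda$, and the \emph{affine Weyl group} is $W_a=T\rtimes W_s$ for a $W_s$-stable group of translations $T\leq\ap$. A subset of $\ap$ is \emph{closed} if it is defined by finitely many inequalities $\langle x,\alpha\rangle\geq\lambda$ with $\alpha\in\Phi$ and $\lambda\in\Lambda$. We write $C$ for the closed fundamental chamber, in $V$ as well as in $\ap$.

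A \emph{building} is a non-empty set $B$ with a set $\atlas$ of injective \emph{charts} $\ap\to B$ subject to six axioms \cite[Definition 2.2]{AFJ}. The first three are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item The set $\atlas$ is stable under precomposition with $W_a$.
\item For $f_1,f_2\in\atlas$ the set $f_1^{-1}(f_2(\ap))$ is closed, and $f_1=f_2\circ w$ on it for some $w\in W_a$.
\item Any two points lie in a common \emph{apartment} $f(\ap)$.
\end{enumerate}
The other axioms enter only through the next theorem, which we need for $T=\ap$. A set $f(C)$ is a \emph{sector} based at $f(0)$. Two sectors have the same \emph{germ} if they have the same base point and coincide near it. Germs of the form $f(C)$ and $f(-C)$ are \emph{opposite}.

\begin{thm}[{\cite[main theorem]{Sch}, \cite{BSS}}]\label{thm:axioms}
A pair $(B,\atlas)$ satisfying \textup{(A1)--(A3)} is a building, for any $W_a$-invariant metric on $\ap$, if and only if the following hold.
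\begin{itemize}[leftmargin=3.5em]
\item[\textup{(GG)}] Any two germs of sectors with the same base point lie in a common apartment.
\item[\textup{(CO)}] Any two sectors with opposite germs lie in a unique common apartment.
\end{itemize}
\end{thm}

\subsection{Morphisms}
Primes refer to a second building throughout.

\begin{defn}[{\cite[Definitions 1 and 2]{AFJ}}]
A \emph{morphism of apartments} is a tensor map $\tau=L\otimes\gamma$ together with a homomorphism $\sigma\colon W_a\to W_a'$ such that $\tau\circ w=\sigma(w)\circ\tau$ for all $w\in W_a$. A \emph{morphism of buildings} is a triple $(\psi,\varphi,\tau)$, where $\tau$ is a morphism of apartments and $\psi\colon B\to B'$, $\varphi\colon\atlas\to\atlas'$ satisfy $\psi\circ f=\varphi(f)\circ\tau$ for all $f\in\atlas$. It is \emph{injective} (\emph{surjective}) if $\psi$, $\varphi$, $L$ and $\gamma$ are. Morphisms are composed componentwise.
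\end{defn}

It is convenient to name the part of this structure that only involves points.

\begin{defn}
Let $\tau$ be a tensor map. A map $\psi\colon B\to B'$ is a \emph{$\tau$-map} if for every $f\in\atlas$ there is $f'\in\atlas'$ with $\psi\circ f=f'\circ\tau$.
\end{defn}

A \emph{$G$-building} is a building on which a group $G$ acts in such a way that $g.f\coloneqq g\circ f$ is a chart for all $g\in G$ and $f\in\atlas$.

\section{The extension theorem}\label{sec:extension}

\subsection{The homomorphism of Weyl groups}
We first show that $\sigma$ never has to be constructed by hand. The splitting in the proof is Howlett's \cite{How}; a similar choice of chamber appears in \cite[Section 6.2.1]{AFJ}.

\begin{prop}\label{prop:sigma}
Let $\tau=L\otimes\gamma$ be a tensor map and $\psi$ a $\tau$-map. Then some homomorphism $\sigma\colon W_a\to W_a'$ makes $\tau$ a morphism of apartments. Hence any choice of charts $\varphi(f)$ with $\psi\circ f=\varphi(f)\circ\tau$ gives a morphism of buildings.
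\end{prop}
\begin{proof}
If $\gamma=0$, take $\sigma$ trivial. Assume $\gamma\neq0$, and fix $f\in\atlas$ and $w\in W_a$. By (A1) there are charts $f',f''$ with $\psi f=f'\tau$ and $\psi fw=f''\tau$. Then $f''\tau=f'\tau w$, so (A2) provides $w'\in W_a'$ with $\tau w=w'\tau$. Evaluating at $0$ shows that $\tau(T)\subseteq T'$, and that $w'\in W_s'$ whenever $w\in W_s$. In the latter case $Lw=w'L$, because $\gamma\neq0$.

Let $\Psi$ be the set of roots of $\Phi'$ orthogonal to $L(V)$, and fix a positive system $\Psi^+$ of $\Psi$. The pointwise stabilizer of $L(V)$ in $W_s'$ is the Weyl group $W(\Psi)$ \cite[V, \S3.3]{Bou}. So for $w\in W_s$ the solutions $w'\in W_s'$ of $Lw=w'L$ form a coset of $W(\Psi)$. Each of them preserves $L(V)$, hence $\Psi$. Since $W(\Psi)$ is simply transitive on positive systems, exactly one solution $\sigma_s(w)$ preserves $\Psi^+$. By uniqueness $\sigma_s$ is a homomorphism.

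For $t\in T$ and $w\in W_s$ we have $\sigma_s(w)(\tau(t))=\tau(w(t))$. Therefore $\sigma(t,w)\coloneqq(\tau(t),\sigma_s(w))$ is a homomorphism, and $\tau$ is equivariant for it.
\end{proof}

\begin{prop}\label{prop:basic}
Let $m=(\psi,\varphi,\tau)$ be a morphism, with $\tau=L\otimes\gamma$.
\begin{enumerate}[label=(\alph*)]
\item A tensor map $\tau_1$ makes $\psi$ a $\tau_1$-map if and only if $\tau_1\in W_s'\circ\tau$.
\item The map $\psi$ is injective if and only if $\tau$ is. In that case $\varphi$ is injective.
\item If $\tau$ is surjective, then $\psi$ and $\tau$ determine $\varphi$ and $\sigma$. If $\varphi$ is surjective as well, so is $\psi$.
\item If $L$ and $\gamma$ are bijective and $\varphi$ is surjective, then $m$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(a) If $f_1'\tau_1=\psi f=\varphi(f)\tau$, then (A2) gives $\tau_1=w'\tau$ with $w'\in W_a'$, and $w'$ fixes $0$. The converse follows from (A1).

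(b) By (A3), $\psi$ is injective if and only if every $\psi f=\varphi(f)\tau$ is, that is, if and only if $\tau$ is. In that case $\varphi(f_1)=\varphi(f_2)$ implies $\psi f_1=\psi f_2$, and so $f_1=f_2$.

(c) Cancel $\tau$ in $\varphi(f)\tau=\psi f$ and in $\sigma(w)\tau=\tau w$. Moreover $\psi(B)$ contains every apartment $\varphi(f)(\ap')$.

(d) By (b) and (c), $\psi$ and $\varphi$ are bijective. The inverse of $\tau$ is a tensor map, and $\psi^{-1}f'=\varphi^{-1}(f')\tau^{-1}$ for all $f'\in\atlas'$. Proposition \ref{prop:sigma} completes $\tau^{-1}$ by a homomorphism $\sigma'$. As $\sigma$ and $\sigma'$ are conjugation by $\tau$ and $\tau^{-1}$, they are mutually inverse.
\end{proof}

\begin{cor}\label{cor:isometric}
Let $\Lambda=\Lambda'=\rr$, and equip $B$ and $B'$ with the metrics given by Weyl-invariant scalar products. If $m$ is an injective morphism, then $\psi$ is an isometric embedding after rescaling the metric of $B$ on each irreducible factor.
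\end{cor}
\begin{proof}
The map $\gamma$ is multiplication by a positive number, so $\tau$ is $\rr$-linear and injective. The pull-back of the scalar product of $\ap'$ is $W_s$-invariant. By Schur's lemma it is obtained from the scalar product of $\ap$ by rescaling the irreducible components. After this rescaling $\psi$ is isometric on each apartment, and (A3) concludes.
\end{proof}

\subsection{\texorpdfstring{Morphisms of $G$-buildings}{Morphisms of G-buildings}}
Let $B$ be a $G$-building, $B'$ a $G'$-building and $\rho\colon G\to G'$ a homomorphism. Choose representatives $(p_j)_{j\in J}$ of the $G$-orbits in $B$ and $(f_i)_{i\in I}$ of the $G$-orbits in $\atlas$.

\begin{thm}[Theorem \ref{intro:extension}]\label{thm:extension}
Let $\tau=L\otimes\gamma$ be a tensor map, and let $p_j'\in B'$ and $f_i'\in\atlas'$. Consider the following conditions.
\begin{enumerate}[label=(\arabic*)]
\item $\rho(\Stab_G(p_j))\subseteq\Stab_{G'}(p_j')$ for all $j$.
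\item $\rho(\Stab_G(f_i))\subseteq\Stab_{G'}(f_i')$ for all $i$.
\item For all $i\in I$ and $x\in\ap$ there are $j\in J$ and $g\in G$ with $g.p_j=f_i(x)$ and $\rho(g).p_j'=f_i'(\tau(x))$.
\end{enumerate}
A point-equivariant morphism $m$ with tensor map $\tau$, $\psi(p_j)=p_j'$ and $\varphi(f_i)=f_i'$ exists if and only if (1) and (3) hold. An equivariant one exists if and only if (1), (2) and (3) hold. For any such $m$:
\begin{enumerate}[label=(\alph*)]
\item $m$ is injective if and only if $L$ and $\gamma$ are injective;
\item if $L$ and $\gamma$ are surjective, then $m$ is equivariant, and $m$ is surjective if and only if $\atlas'=\bigcup_i\rho(G).f_i'$;
\item $m$ is an isomorphism if and only if $L$ and $\gamma$ are bijective and $\atlas'=\bigcup_i\rho(G).f_i'$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) says exactly that $\psi(g.p_j)\coloneqq\rho(g).p_j'$ is well defined. This is the only possible equivariant map with $\psi(p_j)=p_j'$. Given (1), condition (3) says exactly that $\psi f_i=f_i'\tau$ for all $i$. So both conditions are necessary. If they hold, then $\psi\circ(g.f_i)=(\rho(g).f_i')\circ\tau$ for all $g$ and $i$. Thus $\psi$ is a $\tau$-map, and Proposition \ref{prop:sigma} yields $m$. Condition (2) says exactly that the admissible choice $\varphi(g.f_i)\coloneqq\rho(g).f_i'$ is well defined, and this is the only possible equivariant choice.

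Part (a) follows from Proposition \ref{prop:basic}(b). If $\tau$ is surjective, we can cancel it in $\varphi(g.f)\tau=\psi gf=\rho(g)\varphi(f)\tau$. So $\varphi$ is equivariant and has image $\bigcup_i\rho(G).f_i'$. Parts (b) and (c) now follow from Proposition \ref{prop:basic}(c) and (d).
\end{proof}

Theorem \ref{intro:extension} is the case of one chart $f$ and one point $p=f(0)$, with $p'=f'(0)$.

\section{Symmetric buildings}\label{sec:symmetric}

\subsection{Setup}
Let $\ff$, $\oo$ and $v\colon\ff^\times\twoheadrightarrow\Lambda$ be as in the introduction. Let $\mm$ be the maximal ideal of $\oo$ and $\kappa=\oo/\mm$. The field $\kk$ of real algebraic numbers embeds in $\rr$, in $\oo$ and in $\kappa$. For a matrix $X$ we write $v(X)$ for the least valuation of its entries, and we call $X$ \emph{integral} if $v(X)\geq0$.

Let $\bG<\SL_n$ be a group. We fix a maximal $\kk$-split torus $\bS$ consisting of symmetric matrices. It stays maximal split over every real closed field. After conjugating by an element of $\SO_n(\kk)$ we may assume that $\bS$ is diagonal, with diagonal characters $\epsilon_1,\dots,\epsilon_n$. Let $\bZ$ and $\mathbf{N}$ be its centralizer and normalizer, and let $\Sigma$ be the relative root system. A choice of positive roots gives the minimal parabolic subgroups $\bP=\bZ\bU$ and $\bP^-=\bZ\bU^-=\bP^\top$.

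Ordinary letters denote $\ff$-points. Put $K=G\cap\SO_n(\ff)$ and $M=Z\cap K$, and let $A\leq S$ be the subgroup on which all characters are positive. Represent each $w\in W_s$ by an orthogonal matrix $n_w\in\mathbf{N}(\kk)$. We use the following standard facts, which hold over every real closed field; see \cite[\S21]{Bor}, \cite[Chapters VI, VII]{Kna} and \cite{App24}.
\begin{itemize}
\item $G=KAK=KAU$ and $Z=MA$.
\item $G=\bigcup_wUn_wP=\bigcup_wUn_wP^-$.
\item The product map identifies $\bU\times\bU^-\times\bZ$ with an open subvariety $\boldsymbol\Omega$ of $\bG$, and $G=\bigcup_w\Omega n_w$.
\end{itemize}
Note that $K\subseteq\bG(\oo)$. Since $\oo$ is local and $\boldsymbol\Omega$ is open, we also have:
\begin{equation}\label{eq:cell}
\text{if $g\in\bG(\oo)$ reduces to a point of $\boldsymbol\Omega(\kappa)$, then $g\in\bU(\oo)\bU^-(\oo)\bZ(\oo)$.}
\end{equation}

Let $V=X_*(\bS)\otimes\qq$, which is the span of $\Sigma^\vee$. Let $\ap=V\otimes\Lambda$ and $T=\ap$. Characters of $\bS$ are linear forms on $V$ and $\Lambda$-valued forms on $\ap$. For $x\in\ap$ choose $a_x\in A$ with $-v(\chi(a_x))=\chi(x)$ for all characters $\chi$. With $o$ the trivial coset, put
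\[
B(\bG)=G/\bG(\oo),\qquad f_0(x)=a_x.o,\qquad \atlas=G.f_0 .
\]
This is the space of \cite[Example 2.8 and Proposition 4.9]{AFJ}. The equality $g.f_0(x)=f_0(y)$ means that $a_y^{-1}ga_x$ is integral. Hence
\begin{equation}\label{eq:entries}
g.f_0(x)=f_0(y)\iff v(g_{ij})\geq\epsilon_j(x)-\epsilon_i(y)\ \text{ for all }i,j .
\end{equation}
Since $\sum_i\epsilon_i=0$, it follows that $f_0$ is injective. It also follows that $\Stab_G(f_0)=\bZ(\oo)$. The group $N$ acts on $f_0(\ap)$ through a surjection onto $W_a$.

Let $u=\exp(\sum_\alpha X_\alpha)$ lie in $U$ or $U^-$, with $X_\alpha$ in the root space $\frakg_\alpha$. On nilpotent and unipotent matrices, $\exp$ and $\log$ are polynomials over $\qq\subseteq\oo$. Therefore
\begin{equation}\label{eq:fix}
u.f_0(x)=f_0(x)\iff\alpha(x)\geq-v(X_\alpha)\ \text{ for all }\alpha\text{ with }X_\alpha\neq0 .
\end{equation}

\subsection{The building axioms}

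\begin{thm}[Theorem \ref{intro:building}]\label{thm:building}
The pair $(B(\bG),\atlas)$ is a building of type $\ap(\Sigma^\vee,\Lambda,\ap)$.
\end{thm}
\begin{proof}
We apply Theorem \ref{thm:axioms}. Axiom (A1) holds because $N$ surjects onto $W_a$. Axiom (A3) follows from $G=KAK$.

\emph{Axiom} (A2). Let $g\in G$ and $\Gamma=\{(x,y)\colon g.f_0(x)=f_0(y)\}$, which we may assume non-empty. By \eqref{eq:entries}, $\Gamma$ contains the barycenter of each finite family of its points. For $\omega=(x,y)\in\Gamma$ put $g_\omega=a_y^{-1}ga_x\in\bG(\oo)$. Let $\Gamma_w$ be the set of $\omega$ for which $g_\omega$ reduces to a point of $\boldsymbol\Omega(\kappa)n_w$. The sets $\Gamma_w$ cover $\Gamma$, and we claim that one of them equals $\Gamma$.

Suppose not, and pick $\omega_w\in\Gamma\setminus\Gamma_w$ for each $w\in W_s$. The barycenter $\omega_*$ of these points lies in some $\Gamma_w$. The complement of $\boldsymbol\Omega n_w$ is closed and stable under left and right multiplication by $\bS$. Its ideal in $\kk[\bG]$ is therefore spanned by eigenfunctions of $\bS\times\bS$. One of these, say $F$, satisfies $v(F(g_{\omega_*}))=0$. For suitable characters $\chi_1,\chi_2$ we have
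\[
v(F(g_{(x,y)}))=v(F(g))+\chi_1(y)-\chi_2(x).
\]
This function is affine, non-negative on $\Gamma$, and zero at the barycenter $\omega_*$. So it vanishes at $\omega_w$. Then $\omega_w\in\Gamma_w$, a contradiction.

Now let $\Gamma=\Gamma_w$. By \eqref{eq:cell} we have $g\in\Omega n_w$, so $g=u^+u^-n$ with unique $u^+\in U$, $u^-\in U^-$ and $n\in Zn_w$. The corresponding decomposition of $g_{(x,y)}$ is
\[
(a_y^{-1}u^+a_y)(a_y^{-1}u^-a_y)(a_y^{-1}na_x),
\]
and by \eqref{eq:cell} its three factors are integral. Thus $(x,y)\in\Gamma$ if and only if $n.f_0(x)=f_0(y)$ and both $u^+$ and $u^-$ fix $f_0(y)$. Together with \eqref{eq:fix} this is (A2).

\emph{Conditions} (GG) \emph{and} (CO). By transitivity we may take the two sectors to be $s_1=f_0(C)$ and $s_2=g.f_0(-C)$ with $g\in\bG(\oo)$. Use the Bruhat decomposition over $\kappa$, and lift its unipotent factor by means of $\exp$. This gives $g=un_wh$, where $u\in\bU(\oo)$ and $h\in\bG(\oo)$ reduces to a point of $\bP^-(\kappa)$.

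By \eqref{eq:cell}, $h=h^+h^-z$ with integral factors and $h^+\equiv1$ modulo $\mm$. By \eqref{eq:fix}, $h^-z$ fixes $f_0(-C)$ pointwise, and $h^+$ fixes $f_0(x)$ for all $x$ near $0$. So $s_2$ has the same germ as $u.f_0(-wC)$. Also $s_1=u.f_0(C)$, which proves (GG).

By (A2) the two germs are opposite only if $w=1$. In that case $g=uh^+h^-z$, and the apartment $uh^+.f_0(\ap)$ contains both $s_1$ and $s_2$. It is the only one, by (A2), because the only closed set containing $C\cup-C$ is $\ap$.
\end{proof}

For $\alpha\in\Sigma$ let $U_{(\alpha)}=\exp\big(\sum_{c>0}\frakg_{c\alpha}\big)\leq G$. These \emph{root groups} generate $G^+$.

\begin{lemma}\label{lem:Gplus}
The group $G^+$ is transitive on $\atlas$ and on $B(\bG)$.
\end{lemma}
\begin{proof}
For each root $\alpha$ there is a homomorphism $\SL_2\to\bG$ that maps the two triangular unipotent subgroups into $U_{(\pm\alpha)}$ and restricts to $\alpha^\vee$ on the diagonal torus \cite[Proposition 6.52]{Kna}. So $G^+$ contains representatives of all reflections. It also contains the groups $\alpha^\vee(\ff_{>0})$, which generate $A$ because $\ff_{>0}$ is divisible. The Bruhat decomposition gives $G=G^+Z=G^+M$, and $M$ fixes $f_0$.
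\end{proof}

\section{Functoriality for symmetric buildings}\label{sec:functoriality}

In this section $\bG$ and $\bG'$ are groups with buildings $B$ and $B'$ over the same field $\ff$. All homomorphisms are algebraic and defined over $\ff$. If $\rho(\bS)\subseteq\bS'$, we write $L_\rho\colon V\to V'$ for the induced map on cocharacters.

\subsection{Arbitrary homomorphisms}
Call $\rho$ \emph{adapted} if it commutes with transposition and $\rho(\bS)\subseteq\bS'$. An adapted homomorphism maps $K$ into $K'$ and $A\cap\bG(\oo)$ into $A'\cap\bG'(\oo)$. Since $G=KAK$, it is integral.

\begin{lemma}\label{lem:adapted}
For every homomorphism $\rho$ there is $h\in G'$ such that $h^{-1}\rho h$ is adapted. If $\rho$ is integral, then $h$ can be chosen in $\bG'(\oo)$.
\end{lemma}
\begin{proof}
Let $Y$ be the affine $\kk$-variety of Lie algebra homomorphisms $\frakg\to\frakg'$. Call $\phi\in Y$ adapted if it commutes with transposition and maps $\operatorname{Lie}\bS$ into $\operatorname{Lie}\bS'$. Our groups are connected and the characteristic is zero, so $\rho$ is adapted if and only if $d\rho$ is. Let $\|\cdot\|$ denote the maximum norm in fixed $\kk$-bases.

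We first work over $\rr$. Let $\phi\in Y(\rr)$. The Cartan involution $X\mapsto-X^\top$ preserves the ideal $\ker\phi$, so it induces a Cartan involution of the image of $\phi$. By Mostow's theorem \cite[Theorem 6]{Mos}, a Cartan involution of a semisimple subalgebra extends to one of $\frakg'_\rr$. All Cartan involutions of $\frakg'_\rr$ are conjugate, so a conjugate of $\phi$ commutes with transposition. This conjugate maps $\operatorname{Lie}\bS$ to an abelian space of symmetric matrices, which an orthogonal element of $\bG'(\rr)$ conjugates into $\operatorname{Lie}\bS'$ \cite[Theorem 6.51]{Kna}. Therefore
\[
\nu(\phi)\coloneqq\inf\{\|h\|\colon h\in\bG'(\rr),\ \operatorname{Ad}(h^{-1})\circ\phi\text{ is adapted}\}
\]
is finite.

By Whitehead's lemma $H^1(\frakg_\rr,\frakg'_\rr)=0$ for every $\phi$. So the $\bG'(\rr)$-orbits are open in $Y(\rr)$ \cite{NR}, and the orbit maps are open. It follows that $\nu$ is locally bounded. The function $r\mapsto\sup\{\nu(\phi)\colon\|\phi\|\leq r\}$ is then finite, increasing and semialgebraic, hence polynomially bounded. So for some integer $\ell$ the following holds over $\rr$:
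\begin{quote}
every $\phi\in Y$ is made adapted by some $h\in\bG'$ with $\|h\|\leq\ell(1+\|\phi\|)^\ell$.
\end{quote}
By the transfer principle it holds over $\ff$. This proves the first claim.

Now let $\rho$ be integral. Write a matrix entry of $\rho$ as $\sum_kc_kF_k$, with $c_k\in\ff$ and linearly independent $F_k\in\kk[\bG]$. The group $\bG(\kk)$ is Zariski dense \cite[18.3]{Bor}. So each $c_k$ is a $\kk$-linear combination of values of this entry on $\bG(\kk)\subseteq\bG(\oo)$. Hence $c_k\in\oo$, and $\|d\rho\|\in\oo$. As $\oo$ is convex, the element $h$ found above is integral.
\end{proof}

\begin{thm}[Theorem \ref{intro:induced}(a),(b)]\label{thm:induced}
Let $\rho\colon\bG\to\bG'$ be a homomorphism.
\begin{enumerate}[label=(\alph*)]
\item The $\rho$-equivariant maps $B\to B'$ form one non-empty orbit of the centralizer of $\rho(\bG)$ in $G'$.
\item Each of them is part of a morphism with $\gamma=\Id$. This morphism is injective if and only if $\ker\rho$ contains no non-trivial $\ff$-split torus. It is surjective and equivariant if $\rho$ is surjective.
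\item The tensor map of any point-equivariant morphism equals $L_{\rho_1}\otimes\Id$ for some $G'$-conjugate $\rho_1$ of $\rho$ with $\rho_1(\bS)\subseteq\bS'$.
\end{enumerate}
\end{thm}
\begin{proof}
An equivariant map $\psi$ is the same as a point $\psi(o)=h.o'$ such that $h^{-1}\rho h$ is integral. By Lemma \ref{lem:adapted} such points exist. By the second part of that lemma, we may always choose $h$ within its coset so that $h^{-1}\rho h$ is adapted. Given $\psi$, we replace $(\rho,\psi)$ by $(h^{-1}\rho h,h^{-1}\psi)$. We may thus assume that
\begin{equation}\label{eq:normal}
\rho\text{ is adapted and }\psi(o)=o'.
\end{equation}

(a) A second equivariant map sends $o$ to some $h.o'$ with $h^{-1}\rho h$ adapted. Both $\rho$ and $h^{-1}\rho h$ commute with transposition, so $hh^\top$ centralizes $\rho(\bG)$. Write $h=kak'$ according to $G'=K'A'K'$. The element $z=kak^{-1}\in G'$ is the positive square root of $hh^\top$, hence a polynomial in $hh^\top$. So $z$ centralizes $\rho(\bG)$, and $z.o'=h.o'$. The second map is therefore $z\psi$.

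(b) Put $\tau=L_\rho\otimes\Id$. For each character $\chi'$ of $\bS'$ we have $-v(\chi'(\rho(a_x)))=\chi'(\tau(x))$. Hence $\rho(a_x).o'=f_0'(\tau(x))$. Conditions (1) and (3) of Theorem \ref{intro:extension} hold for $f_0$ and $f_0'$, and we obtain the morphism.

It is injective if and only if $\bS\cap\ker\rho$ is finite. This is the stated condition, because $\ker\rho$ is normal and every $\ff$-split torus is conjugate into $\bS$. Suppose that $\rho$ is surjective. Then $\rho(\bS)=\bS'$ \cite[22.6]{Bor}, so $L_\rho$ is surjective. Each root space $\frakg'_{\alpha'}$ is the image of $\frakg_{\alpha'\circ L_\rho}$, so $\rho(G)$ contains $G'^+$. Now apply Lemma \ref{lem:Gplus} and Theorem \ref{thm:extension}(b).

(c) By (b) and Proposition \ref{prop:basic}(a), the tensor map is $wL_\rho\otimes\Id$ for some $w\in W_s'$. Take $\rho_1=n_w\rho n_w^{-1}$.
\end{proof}

\subsection{Equivariance on atlases}
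For subgroups, the sufficiency of a condition like (ii) below was noticed in \cite[Remark 6.14]{AFJ}.

\begin{thm}[Theorem \ref{intro:induced}(c)]\label{thm:equivariant}
For a homomorphism $\rho\colon\bG\to\bG'$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an equivariant morphism $B\to B'$.
\item The group $\rho(\bZ)$ centralizes a maximal $\ff$-split torus of $\bG'$.
\item The group $\rho(\bP)$ lies in a minimal parabolic $\ff$-subgroup of $\bG'$.
\item Every $\rho$-equivariant map $B\to B'$ is part of an equivariant morphism.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). If $\varphi(f_0)=h.f_0'$, then $\rho(\bZ(\oo))\subseteq h\bZ'(\oo)h^{-1}$. The group $\bZ$ is connected, so $\bZ(\kk)$ is Zariski dense in it. Hence $\rho(\bZ)$ centralizes $h\bS'h^{-1}$.

(ii)$\Rightarrow$(iii). After conjugation $\rho(\bZ)\subseteq\bZ'$. Then $\rho(\bS)\subseteq\bS'$, since $\bS'$ is the largest split torus of $\bZ'$. Take $\xi$ in the interior of $C\subseteq V$. The map $d\rho$ sends $\operatorname{Lie}\bU$ into the sum of the root spaces $\frakg'_{\alpha'}$ with $\alpha'(L_\rho\xi)>0$. These roots lie in a positive system, and the corresponding minimal parabolic subgroup contains $\rho(\bP)$.

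(iii)$\Rightarrow$(iv). We may assume \eqref{eq:normal}. Minimal parabolic subgroups are conjugate and $G'=K'P'$. So $\rho(\bP)\subseteq k\bP'k^{-1}$ for some $k\in K'$. Replace $(\rho,\psi)$ by $(k^{-1}\rho k,k^{-1}\psi)$. Then $\psi(o)=o'$ still holds, and $\rho$ still commutes with transposition. As $\bZ=\bZ^\top$, we get
\[
\rho(\bZ)\subseteq\bP'\cap\bP'^\top=\bZ'.
\]
In particular $\rho$ is adapted, and $\rho(\bZ(\oo))\subseteq\bZ'(\oo)$. This is condition (2) of Theorem \ref{intro:extension}. Conditions (1) and (3) hold as in the previous proof.

(iv)$\Rightarrow$(i). This follows from Theorem \ref{thm:induced}(a).
\end{proof}

\begin{cor}\label{cor:split}
An equivariant morphism exists if $\rho(\bG)$ is split, or if $\rho(\bG)$ and $\bG'$ have the same $\ff$-rank. If $\bG'$ is split, one exists only if $\rho(\bG)$ is split. In particular, the inclusion $\bG<\SL_n$ admits an equivariant morphism if and only if $\bG$ is split.
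\end{cor}
\begin{proof}
The torus $\rho(\bS)$ is a maximal split torus of $\rho(\bG)$, and $\rho(\bZ)$ centralizes it. If the ranks agree, this gives (ii). If $\rho(\bG)$ is split, then $\rho(\bZ)=\rho(\bS)$, which again gives (ii). If $\bG'$ is split and (ii) holds, then $\rho(\bZ)$ lies in a split torus. It also contains a maximal torus of $\rho(\bG)$, so $\rho(\bG)$ is split.
\end{proof}

For example, the inclusion $\SO(1,3)<\SL_4$ induces injective point-equivariant morphisms, but no equivariant morphism.

\subsection{Composition}
For an integral homomorphism $\rho$ put $\psi_\rho(g.o)=\rho(g).o'$.

\begin{prop}[Theorem \ref{intro:functor}(a),(b)]\label{prop:functor}
The assignment $\rho\mapsto\psi_\rho$ is a functor from groups and integral homomorphisms to the category of buildings in which morphisms with the same map $\psi$ are identified. On surjective integral homomorphisms it lifts to a functor to the category of buildings, whose values are equivariant morphisms.
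\end{prop}
\begin{proof}
Each $\psi_\rho$ is part of a morphism by Theorem \ref{thm:induced}. The maps $\psi_\rho$ clearly respect identities and composition.

Let $\rho$ be surjective, and let $L\otimes\Id$ be a tensor map for $\psi_\rho$ as in Theorem \ref{thm:induced}(c). Up to isogeny, $\rho$ is the projection onto a product of simple factors. So $L$ maps chambers onto chambers. By Proposition \ref{prop:basic}(a) there is exactly one choice of $L$ with $L(C)=C'$. By Proposition \ref{prop:basic}(c) there is thus exactly one morphism with $\psi=\psi_\rho$, $\gamma=\Id$ and $L(C)=C'$. These three properties hold for identities and are preserved by composition. The morphism is equivariant by Theorem \ref{thm:extension}(b).
\end{proof}

We now construct the obstruction to a functor in general. Put
\[
\mathsf{x}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathsf{z}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
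\mathsf{j}=\mathsf{x}\mathsf{z}=-\mathsf{z}\mathsf{x}.
\]
The Peres--Mermin square is the following array of traceless symmetric involutions of $\qq^4$:
\[
\begin{array}{ccc}
\mathsf{x}\otimes1&1\otimes\mathsf{x}&\mathsf{x}\otimes\mathsf{x}\\
1\otimes\mathsf{z}&\mathsf{z}\otimes1&\mathsf{z}\otimes\mathsf{z}\\
\mathsf{x}\otimes\mathsf{z}&\mathsf{z}\otimes\mathsf{x}&-\mathsf{j}\otimes\mathsf{j}
\end{array}
\]
The three entries of each row or column $c$ commute. Their product is $-1$ for the last column and $+1$ in the other five cases. Their joint eigenspaces are four orthogonal rational lines, with orthogonal projections $\pi^c_1,\dots,\pi^c_4$.

For each entry $Q$ and each row or column $c$ define subgroups of $\SL_8$ by
\begin{align*}
\bH_Q&=\Big\{\tfrac{1-Q}{2}\otimes g+\tfrac{1+Q}{2}\otimes1\colon g\in\SL_2\Big\}\cong\SL_2,\\
\bH_c&=\Big\{\textstyle\sum_{k}\pi^c_k\otimes g_k\colon g_1,\dots,g_4\in\SL_2\Big\}\cong\SL_2^4 .
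\end{align*}
They are split, defined over $\qq$ and stable under transposition. If $Q\in c$, then $\bH_Q<\bH_c$. This inclusion is given by $g_k=g$ if $Q\pi_k^c=-\pi_k^c$, and $g_k=1$ otherwise. Together with $\SL_8$ we have $9+6+1=16$ groups.

\begin{thm}[Theorem \ref{intro:functor}(c)]\label{thm:nofunctor}
There are no point-equivariant morphisms
\[
m_Q\colon B(\bH_Q)\to B(\SL_8),\quad m_c\colon B(\bH_c)\to B(\SL_8),\quad m_{Q,c}\colon B(\bH_Q)\to B(\bH_c)
\]
such that $m_Q=m_c\circ m_{Q,c}$ whenever $Q\in c$.
\end{thm}
\begin{proof}
Suppose that they exist. Then their tensor maps satisfy $\tau_Q=\tau_c\circ\tau_{Q,c}$. Using weights as coordinates, identify the model apartments of $\bH_Q$, $\bH_c$ and $\SL_8$ with $\Lambda$, $\Lambda^4$ and a subgroup of $\Lambda^8$. Theorem \ref{thm:induced}(c) gives two facts.
\begin{itemize}
\item The coordinates of $\tau_c(x_1,\dots,x_4)$ are $\pm x_1,\dots,\pm x_4$ in some order. Let the first coordinate be $\pm x_{k(c)}$.
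\item The $k$-th coordinate of $\tau_{Q,c}(t)$ is $\pm t$ if $Q\pi^c_k=-\pi^c_k$, and is $0$ otherwise.
\end{itemize}
Put $e(Q)=1$ if the first coordinate of $\tau_Q$ vanishes identically, and $e(Q)=-1$ otherwise. By the two facts, whenever $Q\in c$, the number $e(Q)$ is the eigenvalue of $Q$ on the image of $\pi^c_{k(c)}$. So $\prod_{Q\in c}e(Q)$ is $-1$ for the last column and $+1$ for the other rows and columns. The product of all nine numbers $e(Q)$ is then $+1$ when computed by rows and $-1$ when computed by columns. This is a contradiction.
\end{proof}

\section{Morphisms come from homomorphisms}\label{sec:rigidity}

Now let $B$ be the symmetric building of $\bG$ over $\ff$, and $B'$ that of $\bG'$ over a second field $\ff'$.

\begin{thm}[Theorem \ref{intro:rigidity}]\label{thm:rigidity}
Assume that $\Sigma$ has no irreducible component of rank one, and let $(\psi,\varphi,\tau)\colon B\to B'$ be a morphism. Then there are a central extension $\operatorname{pr}\colon\widetilde G\to G^+$ and a homomorphism $\rho\colon\widetilde G\to G'$ such that $\psi\circ\operatorname{pr}(g)=\rho(g)\circ\psi$ for all $g\in\widetilde G$.
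\end{thm}

If $\tau=0$, then $\psi$ is constant and $\rho$ can be taken trivial. So let $\tau=L\otimes\gamma\neq0$. Composing with an element of $G'$, we may assume that $\psi f_0=f_0'\tau$. We pass to the buildings at infinity, lift each root element of $G$ to $G'$, and show that the lift intertwines $\psi$.

\subsection{The map at infinity}
The formula
\[
d(g.o,h.o)=-v(g^{-1}h)-v(h^{-1}g)
\]
defines a $G$-invariant $\Lambda$-valued metric on $B$. Both terms are non-negative, since the matrices have determinant one. On apartments, $d(f(x),f(y))=\max_{i,j}(\epsilon_i-\epsilon_j)(x-y)$. Put
\[
\beta_{ij}=(\epsilon_i'-\epsilon_j')\circ L\in V^* .
\]
Each $\beta_{ij}$ is a rational combination of the forms $\epsilon_k-\epsilon_l$. By (A3) there is thus an integer $c$ with
\begin{equation}\label{eq:lipschitz}
d'(\psi(p),\psi(q))\leq c\,\gamma(d(p,q))\quad\text{for all }p,q\in B .
\end{equation}

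\begin{lemma}\label{lem:cofinal}
To prove Theorem \ref{thm:rigidity}, we may assume that $\gamma(\Lambda)$ is cofinal in $\Lambda'$.
\end{lemma}
\begin{proof}
Let $\Lambda_1$ be the convex hull of $\gamma(\Lambda)$. Let $\oo_1\supseteq\oo'$ be the convex valuation ring whose units have valuations in $\Lambda_1$, and let $\mm_1$ be its maximal ideal. Choose a real closed subfield $\ff_1\subseteq\oo_1$ that maps onto $\oo_1/\mm_1$; see Appendix \ref{appendix}. Its value group is $\Lambda_1$. The building $B_1$ of $\bG'$ over $\ff_1$ is a $\bG'(\ff_1)$-stable subset of $B'$, and its standard chart is the restriction of $f_0'$.

Let $f\in\atlas$ and $\varphi(f)=g'.f_0'$. By \eqref{eq:lipschitz}, $d'(o',g'.o')\in\Lambda_1$, so $g'\in\bG'(\oo_1)$. Write $g'=g_1g_2$ with $g_1\in\bG'(\ff_1)$ and $g_2\equiv1$ modulo $\mm_1$. By \eqref{eq:entries}, $g_2$ fixes $f_0'(V'\otimes\Lambda_1)$ pointwise. So $\psi f=g_1f_0'\tau$. Thus $\psi$ is a $\tau$-map into $B_1$, and we may replace $\ff'$ by $\ff_1$.
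\end{proof}

We make this assumption from now on. Each $\xi\in V$ defines a parabolic subgroup $P_\xi=U_\xi\rtimes Z_\xi$ of $G$, where
\begin{align*}
P_\xi&=\{g\in G\colon g_{ij}=0\text{ if }\epsilon_i(\xi)<\epsilon_j(\xi)\},\\
Z_\xi&=\{g\in G\colon g_{ij}=0\text{ if }\epsilon_i(\xi)\neq\epsilon_j(\xi)\},\\
U_\xi&=\{g\in G\colon (g-1)_{ij}=0\text{ if }\epsilon_i(\xi)\leq\epsilon_j(\xi)\}.
\end{align*}
Let $\Delta$ be the rational vectorial Tits building of $G$, as in \cite{Cor}. It is the quotient of $G\times V$ in which $(g,\xi)\sim(h,\eta)$ if $n\xi=\eta$ and $g^{-1}hn\in P_\xi$ for some $n\in N$. We write $g\xi$ for the class of $(g,\xi)$. Then $V\subseteq\Delta$, and the stabilizer of $\xi$ is $P_\xi$. The sets $gC$ and $gV$ are the chambers and apartments of the thick spherical building of $G$.

For $\lambda\geq0$ in $\Lambda$ put $r_{g,\xi}(\lambda)=g.f_0(\xi\otimes\lambda)$.

\begin{lemma}\label{lem:rays}
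Let $\Theta$ be a cofinal subset of $\Lambda_{\geq0}$. Then $g\xi=h\eta$ if and only if $d(r_{g,\xi}(\lambda),r_{h,\eta}(\lambda))$ is bounded for $\lambda\in\Theta$.
\end{lemma}
\begin{proof}
For $p\in P_\xi$ and $a=a_{\xi\otimes\lambda}$ we have $v(a^{-1}p^{\pm1}a)\geq v(p^{\pm1})$. So $p$ moves the points of $r_{1,\xi}$ by at most $d(o,p.o)$. By the Bruhat decomposition $h^{-1}g\in P_\eta n_wP_\xi$ for some $w$. Both conditions are then equivalent to $w\xi=\eta$.
\end{proof}

If $\psi gf_0=g'f_0'\tau$, then $\psi(r_{g,\xi}(\lambda))=r'_{g',L\xi}(\gamma(\lambda))$. By \eqref{eq:lipschitz} and Lemma \ref{lem:rays}, the rule $\partial\psi(g\xi)=g'L\xi$ defines a map $\partial\psi\colon\Delta\to\Delta'$. The same applies to any $\tau$-map.

Call $b\colon\Delta\to\Delta'$ an \emph{$L$-map} if $b|_V=L$ and for each $g\in G$ there is $g'\in G'$ with $b(g\xi)=g'L\xi$ for all $\xi\in V$. Thus $\partial\psi$ is an $L$-map. For $g'\in G'$ and $\xi\in V$ we have
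\begin{equation}\label{eq:fixinfty}
g'L\xi=L\xi\iff\beta_{ij}(\xi)\geq0\ \text{ whenever }g'_{ij}\neq0 .
\end{equation}
In particular, the pointwise stabilizer of $L(V)$ is
\[
Z_L=\{g'\in G'\colon g'_{ij}=0\text{ unless }\beta_{ij}=0\}.
\]

\subsection{Lifting root elements}
For $\alpha\in\Sigma$ put
\[
U'_{(\alpha)}=\{g'\in G'\colon(g'-1)_{ij}=0\text{ unless }\beta_{ij}\in\qq_{>0}\,\alpha\}.
\]
This is a subgroup normalized by $Z_L$. It lies in $U'_{L\xi}$ if $\alpha(\xi)>0$, and in $Z'_{L\xi}$ if $\alpha(\xi)=0$. If $\alpha(\xi)<0$, only its identity element fixes $L\xi$.

\begin{lemma}\label{lem:lift}
Let $b$ be an $L$-map and $u\in U_{(\alpha)}$. There is a unique $u'\in U'_{(\alpha)}$ such that $b(u\xi)=u'L\xi$ for all $\xi\in V$.
\end{lemma}
\begin{proof}
Take $g'$ with $b(u\xi)=g'L\xi$ for all $\xi$. If $\alpha(\xi)\geq0$, then $u$ fixes $\xi$, so $g'$ fixes $L\xi$. By \eqref{eq:fixinfty}, $g'_{ij}\neq0$ implies $\beta_{ij}\in\qq_{\geq0}\,\alpha$. Pick $\xi$ with $\alpha(\xi)>0$, and let $g'=u'z$ be the Levi decomposition in $P'_{L\xi}$. The matrix $z$ consists of the entries of $g'$ with $\beta_{ij}(\xi)=0$, that is, with $\beta_{ij}=0$. Hence $z\in Z_L$ and $u'\in U'_{(\alpha)}$. Uniqueness holds because $U'_{(\alpha)}\cap Z_L$ is trivial.
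\end{proof}

We call $u'$ the \emph{$b$-lift} of $u$. The next lemma follows the proof of \cite[4.1.1]{Tit}.

\begin{lemma}\label{lem:tits}
Let $\Pi$ be a basis of $\Sigma$. Two $L$-maps are equal if they agree on $yV$ for all $y\in U_{(\delta)}$ and $\delta\in\Pi$.
\end{lemma}
\begin{proof}
Let $E\subseteq\Delta$ be the set on which the two maps agree. By \eqref{eq:fixinfty}, $E$ meets each apartment in a convex cone. So if $E$ contains two opposite chambers, it contains the apartment they span. Call a chamber \emph{full} if $E$ contains it and all adjacent chambers.

We use a standard fact \cite[Chapter 3]{Tit}. If $p$ and $q$ are opposite panels, then non-opposition is a bijection between the chambers on $p$ and the chambers on $q$, and this bijection is given by projection.

\emph{Claim: if $D$ is full and $D^*\subseteq E$ is opposite to $D$, then $D^*$ is full.} Let $D_1^*\neq D^*$ share a panel $q$ with $D^*$, and let $p$ be the opposite panel of $D$. Let $D_1$ be the chamber on $p$ that is not opposite to $D_1^*$. Then $D_1\subseteq E$, and $D_1$ is opposite to $D^*$. The apartment spanned by $D_1$ and $D^*$ therefore lies in $E$. It contains the projection of $D_1$ to $q$, which is $D_1^*$. This proves the claim.

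Call a full chamber \emph{good} if some opposite chamber lies in $E$. Let $D$ be good, with opposite chamber $D^*\subseteq E$, and let $D_1$ be adjacent to $D$. By thickness, some chamber $D_1^*$ equal or adjacent to $D^*$ is opposite to both $D$ and $D_1$. We apply the claim three times. First $D^*$ is full, so $D_1^*\subseteq E$. Next $D_1^*$ is full. Finally $D_1$ is full, and hence good.

The chamber $C_\Pi\subseteq V$ defined by $\Pi$ is good. Indeed $V\subseteq E$, and the neighbors of $C_\Pi$ are the chambers $y\,r_\delta(C_\Pi)$ with $\delta\in\Pi$ and $y\in U_{(\delta)}$. By connectedness all chambers are good, so $E=\Delta$.
\end{proof}

\begin{prop}\label{prop:intertwine}
Let $\alpha$ lie in a component of $\Sigma$ of rank at least two. Let $u\in U_{(\alpha)}$, and let $u'$ be its $\partial\psi$-lift. Then $\psi\circ u=u'\circ\psi$.
\end{prop}
\begin{proof}
Put $\psi_1=\psi$ and $\psi_2=u'^{-1}\psi u$. Both are $\tau$-maps. Their boundary maps $b_1$ and $b_2=u'^{-1}b_1u$ are $L$-maps, by the choice of $u'$.

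We first show that $b_1=b_2$. Let $\delta$ be a root not proportional to $\alpha$, and let $y\in U_{(\delta)}$. Let $y_1,y_2\in U'_{(\delta)}$ be the lifts of $y$ for $b_1$ and $b_2$. Thus
\[
b_1(y\xi)=y_1L\xi\quad\text{and}\quad b_1(uy\xi)=u'y_2L\xi\qquad\text{for all }\xi\in V .
\]
Choose $\zeta\in V$ with $\delta(\zeta)=0<\alpha(\zeta)$. Then $y^{-1}uy\in U_\zeta$ and $y_2^{-1}u'y_2\in U'_{L\zeta}$. Choose $\xi$ with $\delta(\xi)<0$, so close to $\zeta$ that $U_\zeta\subseteq P_\xi$ and $U'_{L\zeta}\subseteq P'_{L\xi}$. For this $\xi$ we have $uy\xi=y\xi$ and $u'y_2L\xi=y_2L\xi$. Hence $y_1L\xi=y_2L\xi$. Since $\delta(\xi)<0$, this forces $y_1=y_2$. So $b_1$ and $b_2$ agree on $yV$.

Let $\Pi$ be a basis for which $\alpha$ is dominant. In a component of rank at least two, every simple root pairs negatively with another simple root. So no element of $\Pi$ is proportional to $\alpha$, and Lemma \ref{lem:tits} gives $b_1=b_2$.

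Now take $x=\xi\otimes\lambda$ with $\alpha(\xi)>0$ and $\lambda$ large. By \eqref{eq:entries} and the cofinality of $\gamma(\Lambda)$, the element $u$ fixes $p=f_0(x)$ and $u'$ fixes $\psi(p)=f_0'(\tau(x))$. Hence $\psi_1(p)=\psi_2(p)$.

Let $q\in B$ be arbitrary. Choose a chart $f$ with $f(0)=p$ and $q\in f(\ap)$, and write $\psi_if=g_i'f_0'\tau$ for $i=1,2$. The element $z=g_1'^{-1}g_2'$ is integral because $\psi_1(p)=\psi_2(p)$. It lies in $Z_L$ because $b_1=b_2$. By \eqref{eq:entries} it fixes $f_0'(\tau(\ap))$ pointwise. Therefore $\psi_1(q)=\psi_2(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $\widetilde G\leq G^+\times G'$ be generated by the pairs $(u,u')$, where $u$ runs through all root groups and $u'$ is its $\partial\psi$-lift. Let $\operatorname{pr}$ and $\rho$ be the two projections. Then $\operatorname{pr}$ is surjective, and Proposition \ref{prop:intertwine} gives the required equivariance.

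Let $(1,z)\in\widetilde G$. Then $z\psi=\psi$, so $z$ fixes the image of $\partial\psi$ pointwise. In particular $z\in Z_L$. For a generator $(u,u')$ with $u\in U_{(\alpha)}$, the element $zu'z^{-1}$ lies in $U'_{(\alpha)}$ and satisfies
\[
zu'z^{-1}L\xi=z\,\partial\psi(u\xi)=\partial\psi(u\xi)\quad\text{for all }\xi\in V .
\]
By the uniqueness in Lemma \ref{lem:lift}, it equals $u'$. So the kernel of $\operatorname{pr}$ is central.
\end{proof}

By Lemma \ref{lem:Gplus}, $\widetilde G$ is transitive on $B$ and on $\atlas$. Every morphism as in Theorem \ref{thm:rigidity} is therefore one of those described by Theorem \ref{intro:extension}.

\begin{example}\label{ex:tree}
The assumption on the rank cannot be dropped. The building of $\SL_2$ is the $\Lambda$-tree of closed balls of $\ff$. Its ends form $\mathbb{P}^1(\ff)$, and its charts are the isometric parametrizations of the lines joining two ends. Define $\theta(t)=-t$ for $t\in\mm$, and $\theta(t)=t$ for $t\notin\mm$. This bijection preserves $v(s-t)$, so it induces an automorphism of the building.

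Let $0\neq c\in\mm$. The conjugate by $\theta$ of the map $t\mapsto t+c$ equals $t-c$ on $\mm$ and $t+c$ elsewhere. It is not a M\"obius transformation. So this automorphism is not point-equivariant for any homomorphism from an extension of $\SL_2(\ff)$ to $\SL_2(\ff)$.
\end{example}

\appendix
\section{Facts on real closed fields}\label{appendix}

We use the following three facts.

\emph{Transfer.} A first-order sentence about ordered fields, with parameters in $\kk$, holds in every real closed field if it holds in $\rr$ \cite[Chapter 5]{BCR}.

\emph{Growth.} A semialgebraic function $[0,\infty)\to\rr$ is bounded by a polynomial for large arguments \cite[Section 2.6]{BCR}.

\emph{Residue fields.} Let $\oo_1$ be a convex subring of a real closed field, with maximal ideal $\mm_1$. Then a maximal subfield $\ff_1$ of $\oo_1$ is real closed and maps isomorphically onto $\oo_1/\mm_1$. In particular the residue field is real closed.

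To see the last fact, note that $\oo_1$ is integrally closed. So $\ff_1$ is algebraically closed in the ambient field, and hence real closed. If the residue of some $t\in\oo_1$ were transcendental over $\ff_1$, then $\ff_1(t)\subseteq\oo_1$, against maximality. Thus $\oo_1/\mm_1$ is an ordered algebraic extension of $\ff_1$, and so equals $\ff_1$.

\begin{thebibliography}{App26}

\bibitem[App24]{App24} R.~Appenzeller, \emph{Semialgebraic groups and generalized affine buildings}, arXiv:2407.20406.

\bibitem[App26]{App26} R.~Appenzeller, \emph{Generalized affine buildings for semisimple algebraic groups over real closed fields}, arXiv:2601.03226.

\bibitem[AFJ26]{AFJ} R.~Appenzeller, X.~Flamm and V.~Jaeck, \emph{Morphisms of generalized affine buildings}, arXiv:2601.04130.

\bibitem[Ben94]{Ben} C.~D.~Bennett, \emph{Affine $\Lambda$-buildings, I}, Proc. London Math. Soc. \textbf{68} (1994), 541--576.

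\bibitem[BSS14]{BSS} C.~D.~Bennett and P.~N.~Schwer, with an appendix by K.~Struyve, \emph{On axiomatic definitions of non-discrete affine buildings}, Adv. Geom. \textbf{14} (2014), 381--412.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bor91]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bou02]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[BT72]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[Cor14]{Cor} C.~Cornut, \emph{Filtrations and buildings}, arXiv:1411.5567.

\bibitem[HIL23]{HIL} A.~H\'ebert, D.~Izquierdo and B.~Loisel, \emph{$\Lambda$-buildings associated to quasi-split groups over $\Lambda$-valued fields}, M\"unster J. Math. \textbf{16} (2023), 323--487.

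\bibitem[How80]{How} R.~B.~Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. \textbf{21} (1980), 62--80.

\bibitem[KL97]{KL} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem[Kna02]{Kna} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[KT04]{KT} L.~Kramer and K.~Tent, \emph{Asymptotic cones and ultrapowers of Lie groups}, Bull. Symbolic Logic \textbf{10} (2004), 175--185.

\bibitem[Lan00]{Lan} E.~Landvogt, \emph{Some functorial properties of the Bruhat--Tits building}, J. Reine Angew. Math. \textbf{518} (2000), 213--241.

\bibitem[Lee00]{Lee} B.~Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften \textbf{326}, 2000.

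\bibitem[Mer90]{Mer} N.~D.~Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem[Mos55]{Mos} G.~D.~Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955), 31--54.

\bibitem[NR67]{NR} A.~Nijenhuis and R.~W.~Richardson, \emph{Deformations of homomorphisms of Lie groups and Lie algebras}, Bull. Amer. Math. Soc. \textbf{73} (1967), 175--179.

\bibitem[Per90]{Per} A.~Peres, \emph{Incompatible results of quantum measurements}, Phys. Lett. A \textbf{151} (1990), 107--108.

\bibitem[Rey12]{Rey} M.~L.~Reyes, \emph{Obstructing extensions of the functor Spec to noncommutative rings}, Israel J. Math. \textbf{192} (2012), 667--698.

\bibitem[Sch09]{Sch} P.~N.~Schwer, \emph{Axioms of affine buildings}, arXiv:0909.2967.

\bibitem[Str11]{Str} K.~Struyve, \emph{On epimorphisms of spherical Moufang buildings}, arXiv:1107.4266.

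\bibitem[Tit74]{Tit} J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. \textbf{386}, Springer, 1974.

\end{thebibliography}

\end{document}
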